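\documentclass[reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\newcommand{\Z}{\mathbb{Z}}

\declaretheorem[style=plain, name=Theorem, within=section]{theorem}
\declaretheorem[style=plain, name=Proposition, sibling=theorem]{proposition}
\declaretheorem[style=plain, name=Lemma, sibling=theorem]{lemma}

\theoremstyle{definition}
\newtheorem*{centerconjecture}{The Center Conjecture}

\title{Centers of Artin groups via an action on cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jankiewicz and Montee that an Artin
group satisfies the Center Conjecture whenever the subgroup generated by its
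cone points does. Using only textbook facts about Coxeter groups and
amalgamated products, we show that every irreducible Artin group whose defining
graph is not a clique has trivial center.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $S$, in which each edge
$\{s,t\}$ carries an integer label $m_{st}\geq 2$. For distinct non-adjacent
vertices put $m_{st}=\infty$. The \emph{Artin group} with \emph{defining graph}
$\Gamma$ is
\[
A_\Gamma=\langle\, \sigma_s,\ s\in S \mid
\underbrace{\sigma_s\sigma_t\sigma_s\cdots}_{m_{st}}
=\underbrace{\sigma_t\sigma_s\sigma_t\cdots}_{m_{st}}
\text{ for each edge }\{s,t\}\,\rangle .
\]
Killing the squares of the generators gives the Coxeter group $W_\Gamma$, where
we write $s$ for the image of $\sigma_s$. We call $A_\Gamma$ \emph{spherical}
or of \emph{infinite type} according as $W_\Gamma$ is finite or infinite. A set
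$X\subseteq S$ determines the \emph{special subgroups}
$A_X=\langle\sigma_x : x\in X\rangle$ and $W_X=\langle X\rangle$. One regards
$A_X$ as the Artin group of the induced subgraph $\Gamma_X$ \cite{vdL}.

We say that $\Gamma$ and $A_\Gamma$ are \emph{irreducible} if for every
non-empty $X\subsetneq S$ there are $x\in X$ and $s\in S-X$ with $m_{sx}\neq2$.
Any $\Gamma$ breaks up uniquely into irreducible induced subgraphs, any two of
which are completely joined by edges labelled $2$. Their Artin groups are the
\emph{irreducible factors} of $A_\Gamma$, and $A_\Gamma$ is their direct
product.

\begin{centerconjecture}
If exactly $k$ irreducible factors of $A_\Gamma$ are spherical, then
$Z(A_\Gamma)\cong\Z^k$.
\end{centerconjecture}

Each spherical irreducible factor has center $\Z$ \cite{BS,Del}. Hence
$Z(A_\Gamma)\cong\Z^k\times C$, where $C$ is the product of the centers of the
other factors, and this group is isomorphic to $\Z^k$ only when $C$ is trivial.
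So the conjecture for $A_\Gamma$ says exactly that \emph{its irreducible factors
of infinite type have trivial center}. We use it in this form.

A vertex joined by an edge to all the others is a \emph{cone point}. Godelle
and Paris reduced the conjecture to cliques \cite{GP}, and Charney and
Morris-Wright proved it for graphs without cone points \cite{CMW}. Jankiewicz
and Montee generalized both results as follows.

\begin{restatable}[\cite{JM}]{theorem}{conetheorem}\label{thm:cones}
Let $T$ be the set of cone points of $\Gamma$. The Center Conjecture for $A_T$
implies the Center Conjecture for $A_\Gamma$.
\end{restatable}

Their proof shows that $Z(A_\Gamma)\subseteq Z(A_T)$, uses the hypothesis to
describe $Z(A_T)$ by positive elements, and excludes these by passing to the
pure Artin group and applying several properties of a retraction onto a special
subgroup. In this note we deduce \cref{thm:cones} from a statement which needs
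no hypothesis on $A_T$, and which has a shorter proof.

\begin{restatable}{theorem}{cliquetheorem}\label{thm:nonclique}
If $\Gamma$ is irreducible and is not a clique, then $Z(A_\Gamma)=\{1\}$.
\end{restatable}

These statements can also be reached through much deeper results. Kato and Oguni
proved that the groups in \cref{thm:nonclique} are acylindrically hyperbolic, so
that their centers are finite, and recovered \cref{thm:cones} from this
\cite{KO}. Two recent preprints of OpenAI each imply \cref{thm:nonclique}: one
on the $K(\pi,1)$-conjecture \cite{OAI1}, which by \cite{JS} implies the whole
Center Conjecture, and one on intersections of parabolic subgroups \cite{OAI2}.
What we offer is an elementary proof. It uses no earlier theorem about Artin
groups; the results of \cite{vdL,BS,Del} serve only to interpret the statement
of \cref{thm:cones}.

There are two steps. A missing edge puts the center in a proper special
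subgroup $A_X$, by the splitting argument of \cite{GP,JM}. Then an explicit
action of $A_\Gamma$ shows that a central element of $A_X$ lies in a smaller
special subgroup, unless $X$ is empty.

The action is a repackaging, in the manner of van der Waerden's trick for
normal forms, of the retraction of \cite{CP,BP} that is used in \cite{JM}.
Algebraic constructions of the retraction are given by Godelle \cite{God} and by
Digne, Godelle and Michel \cite{DGM}, who check the Artin relations by examining
how $W_X$ can meet a dihedral parabolic subgroup. We avoid that case analysis
by showing first that reduced words go to reduced words, a property that also
appears in \cite{DGM}. \Cref{prop:centralizer} can also be extracted from the
results of \cite{God} on intersections of parabolic subgroups.

\section{Central Elements Avoid Missing Edges}

From now on $A=A_\Gamma$ and $W=W_\Gamma$, and $A_X$ always means the subgroup
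of $A$.

\begin{lemma}\label{lem:split}
If $m_{st}=\infty$, then $Z(A)\subseteq A_{S-\{s,t\}}$.
\end{lemma}

\begin{proof}
Put $H_1=A_{S-\{s\}}$, $H_2=A_{S-\{t\}}$ and $K=A_{S-\{s,t\}}$. No defining
relation involves both $\sigma_s$ and $\sigma_t$, so sending each generator to
itself defines an inverse to the natural map $H_1*_KH_2\to A$. Neither
$\sigma_s$ nor $\sigma_t$ is in $K$, since $s,t\notin W_{S-\{s,t\}}$.

Let $z\notin K$, and write $z=h_1\cdots h_n$ with $n\geq1$ and with the $h_i$
alternating between $H_1-K$ and $H_2-K$. By the normal form theorem
\cite[\S I.1.2]{Ser}, the length of such an expression and the factor in which
it ends depend only on the element. Take $h\in\{\sigma_s,\sigma_t\}$ in the
factor not containing $h_n$. Then $zh$ has length $n+1$ and ends in the factor
of $h$, whereas $hz$ is either shorter or ends in the factor of $h_n$. So $z$ is
not central.
\end{proof}

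\section{Central Elements in Special Subgroups}

\subsection{An action on cosets}
Write $|w|$ for the word length of $w\in W$ with respect to $S$. A word on $S$
is \emph{reduced} if no shorter word represents the same element of $W$. Fix
$X\subseteq S$, and let
\[
D=\{w\in W : |wx|>|w| \text{ for all } x\in X\}.
\]
We need four standard facts; see \cite[Chapter 5]{Hum} and
\cite[\S\S 2.4, 3.3]{BB}.
\begin{enumerate}
\item[(C1)] (Exchange and deletion.) For $w\in W$ and $x\in S$ we have
$|wx|=|w|\pm1$. If $|wx|<|w|$, then from any word for $w$ one can delete a
letter to get a word for $wx$. From any non-reduced word one can delete two
letters without changing the element it represents.
\item[(C2)] (Matsumoto--Tits.) Reduced words $s_1\cdots s_k$ and $t_1\cdots t_k$
for the same element of $W$ are related by braid moves, so
$\sigma_{s_1}\cdots\sigma_{s_k}=\sigma_{t_1}\cdots\sigma_{t_k}$ in $A$.
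\item[(C3)] Each element of $W$ is uniquely a product $wv$ with $w\in D$ and
$v\in W_X$.
\item[(C4)] For $s\neq t$, a word $sts\cdots$ of length at most $m_{st}$ is
reduced. A reduced word for an element of $W_X$ has all its letters in $X$.
\end{enumerate}

We also recall Deodhar's lemma \cite{Deo}: \emph{for $u\in S$ and $w\in D$,
either $uw\in D$, or $uw=wx$ for some $x\in X$, and not both.} Indeed, $wx\notin
D$ by (C3). If $uw\notin D$, choose $x\in X$ with $|uwx|<|uw|$, and apply
exchange to $u$ followed by a reduced word for $w$. Deleting a letter of $w$
would give $|wx|<|w|$, so it is $u$ that is deleted, and $uwx=w$.

\begin{lemma}\label{lem:action}
There is an action of $A$ on the set $D\times A$ given, for $u\in S$, by
\[
\sigma_u\cdot(w,a)=
\begin{cases}
(uw,\,a) & \text{if } uw\in D,\\
(w,\,\sigma_x a) & \text{if } uw=wx \text{ with } x\in X.
\end{cases}
\]
\end{lemma}

\begin{proof}
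The formula defines a permutation, whose inverse is obtained by replacing
$\sigma_x$ with $\sigma_x^{-1}$. In the second case we say that $u$ \emph{emits}
$x$. Given an input word $u_k\cdots u_1$ on $S$, apply the permutations for
$u_1,\dots,u_k$ in turn to $(w,a)$. The result is
$(w',\sigma_{x_j}\cdots\sigma_{x_1}a)$, where $x_1,\dots,x_j$ are the emitted
letters, and by induction on $k$,
\begin{equation}\label{eq:push}
u_k\cdots u_1\,w=w'\,x_j\cdots x_1\quad\text{in } W.
\end{equation}
An emitting letter does not move the first coordinate. So deleting it from the
input just deletes the letter it emitted from the output $x_j\cdots x_1$, and
leaves $w'$ unchanged.

Suppose that the input is reduced. Then so is the output. Otherwise, by (C1),
two output letters could be deleted without changing the right side of
\eqref{eq:push}, and deleting the two letters that emitted them would give a
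shorter word for $u_k\cdots u_1$. Now by \eqref{eq:push} and (C3), the elements
$w'\in D$ and $x_j\cdots x_1\in W_X$ depend only on $w$ and on the element of $W$
that the input represents. By (C2), so does
$\sigma_{x_j}\cdots\sigma_{x_1}\in A$.

Thus reduced words for the same element of $W$ induce the same permutation. By
(C4) this applies to the two sides of each defining relation of $A$.
\end{proof}

\begin{proposition}\label{prop:centralizer}
Let $s\in S-X$ and $L=\{x\in X : m_{sx}=2\}$. If $g\in A_X$ commutes with
$\sigma_s$, then $g\in A_L$.
\end{proposition}

\begin{proof}
We claim that $A_X$ preserves the set
\[
\Omega=(D\cap W_Xs)\times A_L .
\]
Let $u\in X$ and $(w,a)\in\Omega$. If $uw\in D$, then
$\sigma_u^{\pm1}\cdot(w,a)=(uw,a)\in\Omega$. Otherwise
$\sigma_u^{\pm1}\cdot(w,a)=(w,\sigma_x^{\pm1}a)$, where $x=w^{-1}uw\in X$.
Writing $w=vs$ with $v\in W_X$, we find $sxs=v^{-1}uv\in W_X$. As $s\notin X$,
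(C4) shows that the word $sxs$ is not reduced, and so that $m_{sx}=2$. Hence
$x\in L$, which proves the claim.

Both $1$ and $s$ lie in $D$. By definition $\sigma_s\cdot(1,a)=(s,a)$, and
$\sigma_u\cdot(1,a)=(1,\sigma_ua)$ for $u\in X$, so $g\cdot(1,1)=(1,g)$. Since
$(s,1)\in\Omega$, we get
\[
(s,g)=\sigma_sg\cdot(1,1)=g\sigma_s\cdot(1,1)=g\cdot(s,1)\in\Omega .
\]
Therefore $g\in A_L$.
\end{proof}

\subsection{Proofs of the theorems}

\cliquetheorem*

\begin{proof}
Let $z\in Z(A)$, and choose $X\subseteq S$ as small as possible with $z\in A_X$.
By \cref{lem:split}, $X\neq S$. If $X$ were non-empty, irreducibility would give
$x\in X$ and $s\in S-X$ with $m_{sx}\neq2$, and \cref{prop:centralizer} would
give $z\in A_{X-\{x\}}$, against the choice of $X$. So $X=\emptyset$ and $z=1$.
\end{proof}

\conetheorem*

\begin{proof}
Let $A_\Lambda$ be an irreducible factor of $A_\Gamma$ of infinite type. We must
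show that its center is trivial. If $\Lambda$ is not a clique, this is
\cref{thm:nonclique}. Suppose that $\Lambda$ is a clique. It is completely
joined to the rest of $\Gamma$ by edges labelled $2$, so all its vertices are
cone points and $A_\Lambda$ is also an irreducible factor of $A_T$. Its center
is then trivial by hypothesis.
\end{proof}

\begin{thebibliography}{CMW19}

\bibitem[BB05]{BB}
A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate
Texts in Mathematics 231, Springer, 2005.

\bibitem[BP23]{BP}
M. A. Blufstein and L. Paris, \emph{Parabolic subgroups inside parabolic
subgroups of Artin groups}, Proc. Amer. Math. Soc. 151 (2023), 1519--1526.

\bibitem[BS72]{BS}
E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent.
Math. 17 (1972), 245--271.

\bibitem[CMW19]{CMW}
R. Charney and R. Morris-Wright, \emph{Artin groups of infinite type: trivial
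centers and acylindrical hyperbolicity}, Proc. Amer. Math. Soc. 147 (2019),
3675--3689.

\bibitem[CP14]{CP}
R. Charney and L. Paris, \emph{Convexity of parabolic subgroups in Artin
groups}, Bull. Lond. Math. Soc. 46 (2014), 1248--1255.

\bibitem[Del72]{Del}
P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es},
Invent. Math. 17 (1972), 273--302.

\bibitem[Deo77]{Deo}
V. V. Deodhar, \emph{Some characterizations of Bruhat ordering on a Coxeter
group and determination of the relative M\"obius function}, Invent. Math. 39
(1977), 187--198.

\bibitem[DGM24]{DGM}
F. Digne, E. Godelle and J. Michel, \emph{Retraction to a parabolic subgroup and
applications}, arXiv:2407.07459.

\bibitem[God23]{God}
E. Godelle, \emph{On parabolic subgroups of Artin--Tits groups}, J. Algebra 632
(2023); arXiv:2207.06528.

\bibitem[GP12]{GP}
E. Godelle and L. Paris, \emph{Basic questions on Artin--Tits groups}, in
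Configuration Spaces, Ed. Norm., Pisa, 2012; arXiv:1105.1048.

\bibitem[Hum90]{Hum}
J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge
University Press, 1990.

\bibitem[JM24]{JM}
K. Jankiewicz and M. Montee, \emph{Centers of Artin groups defined on cones},
arXiv:2406.06480.

\bibitem[JS22]{JS}
K. Jankiewicz and K. Schreve, \emph{The $K(\pi,1)$-conjecture implies the center
conjecture for Artin groups}, arXiv:2201.06591.

\bibitem[KO24]{KO}
M. Kato and S. Oguni, \emph{Acylindrical hyperbolicity and the centers of Artin
groups that are not free of infinity}, arXiv:2406.09432.

\bibitem[Ope26a]{OAI1}
OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint,
September 2026, \url{https://github.com/openai/math}.

\bibitem[Ope26b]{OAI2}
OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, September
2026, \url{https://github.com/openai/math}.

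\bibitem[Ser80]{Ser}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[vdL83]{vdL}
H. van der Lek, \emph{The homotopy type of complex hyperplane complements},
Ph.D. thesis, Nijmegen, 1983.

\end{thebibliography}

\end{document}
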